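\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand\Hy{\mathbb H^3}
\newcommand\hn{\widehat\nabla}
\newcommand\cD{\mathcal D}
\newcommand\cQ{\mathcal Q}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\newcommand\fe{\mathfrak e}
\newcommand\ve{\varepsilon}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}

\title[Asymptotic hyperbolicity without curvature decay]{A stable CMC-foliation of finite mass forces asymptotic hyperbolicity, without any assumption of curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

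\begin{document}
\begin{abstract}
By work of Rigger, Neves--Tian, Chodosh, and Nerz, a three-manifold of positive mass which approaches hyperbolic space fast enough is foliated near infinity by stable spheres of constant mean curvature (CMC). Nerz also recovered an asymptotically hyperbolic chart from such a foliation, assuming that the curvature decays at a rate above $\frac52$. We prove that under the energy condition no decay has to be assumed. An end of bounded geometry with scalar curvature at least $-6$ is asymptotically hyperbolic as soon as it is foliated by stable CMC-spheres of unbounded area and bounded Hawking mass. The metric then lies in the critical weighted Sobolev class in which the total mass is defined, and this weight is optimal. The curvature itself need not decay at all. The total mass equals the limit of the Hawking masses, and the leaves are centered at the center of mass.
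\end{abstract}
\maketitle

\section{Introduction}
Huisken--Yau \cite{HY} discovered that an asymptotically Schwarzschildean end of positive mass is foliated by stable spheres of constant mean curvature (CMC). For asymptotically hyperbolic ends, such foliations were constructed by Rigger, Neves--Tian, Chodosh, and Nerz \cite{Ri,NT,Ch,N2}. The foliation is a geometric object, whereas the asymptotic assumption refers to a chart. One would therefore like to use the foliation as the \emph{definition} of an isolated system and to obtain the chart from it.

Nerz did this in the Euclidean \cite{N1} and in the hyperbolic setting \cite{N3}. However, the hypotheses of \cite{N3} include $|\Ric+2g|=O(e^{-\varpi\sigma})$ with $\varpi>\frac52$ on the leaf of mean curvature $2\coth\sigma$. Curvature decay is also the starting point of the other constructions of coordinates at infinity, such as \cite{BKN} in the Euclidean and \cite{ST,BG,HQS} in the hyperbolic case. These theorems turn one form of decay into another.

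In this article, decay is a conclusion. We show that it is forced by the energy condition $R\ge-6$ and by the finiteness of the mass which the foliation measures.

\subsection{The main results}
Let $(\Hy,b)$ be hyperbolic space, $D$ its connection, and $\ell$ the distance to the origin. A \emph{stable CMC-foliation of finite mass} is a foliation near infinity by stable CMC-spheres whose areas are unbounded and whose hyperbolic Hawking masses are bounded from above. See Section~\ref{s:not} for the precise definitions.

\begin{maintheorem}[Finite mass implies asymptotic hyperbolicity]\label{T1}
Let $(M,g)$ be a complete Riemannian three-manifold of bounded geometry with $R\ge-6$ outside a compact set. Assume that it has a stable CMC-foliation of finite mass. Then there is a diffeomorphism $x$ from the complement of a compact subset of $M$ onto the complement of a closed ball in $\Hy$, in which
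\[
 |g-b|\to0\ \text{ as }\ell\to\infty,\qquad
 \int e^{\ell}\big(|g-b|^2+|Dg|^2+|R+6|\big)\,d\mu_b<\infty .
\]
\end{maintheorem}

In particular, the end has a continuous conformal compactification whose boundary is the round sphere. The weight $e^\ell$ corresponds to the pointwise rate $\frac32$, which is the threshold in the definition of mass by Chru\'sciel--Herzlich \cite{CH}. Mass in weighted Sobolev classes of this kind was studied by Gicquaud--Sakovich \cite{GS}.

Let $\Sigma_r$ be the leaf of area $4\pi r^2$ and $\Omega_r$ the compact region it bounds. Let $B_r$ be the compact region bounded by the coordinate sphere $\{\sinh\ell=r\}$.

\begin{maintheorem}[Mass and center]\label{T2}
Under the assumptions of Theorem~\ref{T1}, the Hawking mass $m(r)$ of $\Sigma_r$ is non-decreasing for large $r$ and has a limit $m_\infty\ge0$. The chart $x$ can be chosen such that the following hold.
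\begin{enumerate}
\item[(a)] The mass vector of $x$ exists and equals $(m_\infty,0,0,0)$.
\item[(b)] If $m_\infty>0$, then $|\Omega_r\triangle B_r|/|B_r|\to0$ as $r\to\infty$.
\item[(c)] Every other stable CMC-foliation of finite mass has the same limit $m_\infty$ and satisfies \textup{(b)} in the same chart.
\end{enumerate}
If $m(r)=m_\infty$ for some large $r$, then the exterior of $\Sigma_r$ is isometric to the exterior of a coordinate sphere in the Schwarzschild--anti-de Sitter manifold of mass $m_\infty$.
\end{maintheorem}

For decay rates above $\frac52$, the statements on the Hawking mass are due to Nerz \cite[Thms~1 and~2]{N3}. For the center, see \cite{CCS,N2}.

\begin{proposition}[Optimality]\label{P:ex}
There is a manifold satisfying the assumptions of Theorem~\ref{T1} on which $|\Ric+2g|$ does not tend to zero, and which has no chart with $|g-b|\to0$ and $\int e^{2\tau\ell}(|g-b|^2+|Dg|^2)\,d\mu_b<\infty$ for any $\tau>\frac12$.
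\end{proposition}

\begin{remark}[On the assumptions]
Nerz \cite{N3} does not need $R\ge-6$, and allows slightly unstable spheres which are not known to be disjoint. His theorem is thus not a special case of ours. Euclidean space and the round cylinder show that our conditions on the mass and on the area cannot be omitted. We do not know whether bounded geometry can be omitted. We also do not prove a converse of Theorem~\ref{T1} at its level of regularity; for faster decay and positive mass, the foliation exists by \cite{N2}.
\end{remark}

\section{Structure of the paper}
Section~\ref{s:not} contains the definitions and the results we quote. In Section~\ref{s:spheres}, we play the error term in Bray's monotonicity formula \cite{Br} against the one in the Christodoulou--Yau inequality \cite{CY}. This gives a sequence of leaves which are round at exactly the rate needed later. In Section~\ref{s:spinors}, we use these leaves as boundaries in Witten's argument \cite{Wi} and obtain a pair of almost Killing spinors. Neither section uses a curvature assumption other than $R\ge-6$. In Section~\ref{s:T1}, we integrate the spinors to a chart and prove Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{s:T2} and Proposition~\ref{P:ex} in the appendix.

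\section{Assumptions and notation}\label{s:not}
Manifolds and metrics are smooth. The manifold $M$ is connected and may have a compact boundary.

\begin{notation}[Surfaces]
A closed surface $\Sigma\subset M$ has outer unit normal $\nu$, second fundamental form $A=\nabla\nu$ with trace-free part $\mathring A$, mean curvature $H=\tr A$, Gauss curvature $K$, and area measure $\mu$. Geodesic spheres in $\Hy$ thus have $H>2$, which is opposite to the sign in \cite{N3}. We write $\bar f$ for the $\mu$-mean of a function $f$. The \emph{area radius} $r$ and the \emph{hyperbolic Hawking mass} $m$ are given by
\[
 |\Sigma|=4\pi r^2,\qquad m=\frac r2\Big(1-\frac1{16\pi}\int_\Sigma(H^2-4)\,d\mu\Big).
\]
We put
\[
 P=\Ric(\nu,\nu)+|A|^2,\qquad Q(f,f')=\int_\Sigma\big(\nabla f\cdot\nabla f'-Pff'\big)\,d\mu ,
\]
and $Q(f)=Q(f,f)$. A CMC-surface is \emph{stable} if $Q(f)\ge0$ whenever $\bar f=0$.
\end{notation}

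\begin{definition}[Stable CMC-foliations of finite mass]
A \emph{stable CMC-foliation} is a diffeomorphism from $[0,\infty)\times S^2$ onto the complement of a relatively compact open subset of $M$ which maps each $\{t\}\times S^2$ to a stable CMC-surface. It has \emph{finite mass} if $\sup r=\infty$ and $\sup m<\infty$ over its leaves.
\end{definition}

\begin{definition}[Bounded geometry]
$(M,g)$ has \emph{bounded geometry} if its curvature is bounded and its injectivity radius has a positive lower bound outside a compact set.
\end{definition}

\begin{definition}[Mass vector, {\cite{Wa,CH,GS}}]\label{D:mass}
We use the ball model $b=\varrho(x)^{-2}|dx|^2$ with $\varrho(x)=\frac12(1-|x|^2)$. Put $\cV^0=\cosh\ell=\varrho^{-1}-1$ and $\cV^i=x^i/\varrho$. For $h=g-b$ and a linear combination $\cV$ of these four functions, let
\[
 \mathbb U(\cV)=\cV\,(\dv_bh-d\tr_bh)+\tr_bh\;d\cV-h(D\cV,\cdot\,).
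\]
Let $\omega_k=\omega(\ell-k)$, where $\omega$ is smooth and decreases from $1$ to $0$ on $[0,1]$. We set
\[
 p(\cV)=-\frac1{16\pi}\lim_{k\to\infty}\int\mathbb U(\cV)(D\omega_k)\,d\mu_b .
\]
The \emph{mass vector} is $(p(\cV^0),\dots,p(\cV^3))$. It equals $(m,0,0,0)$ for the Schwarzschild--anti-de Sitter metric $(1+r^2-2m/r)^{-1}dr^2+r^2g_0$, where $g_0$ is the metric of the unit sphere.
\end{definition}

\begin{notation}[Spinors]
The foliated end has a unique spin structure. Its spinor bundle $\mathbb S$ is Hermitian of rank two and has a parallel determinant. Let $\gamma(\xi)$ be $i$ times Clifford multiplication by $\xi$. It is Hermitian and trace-free with $\gamma(\xi)^2=|\xi|^2$. We put
\[
 \hn_\xi=\nabla_\xi-\tfrac12\gamma(\xi),\qquad
 \cD=\sum_j\gamma(e_j)\hn_{e_j},
\]
and $W(\psi,\chi)(\xi)=\langle\hn_\xi\psi-\gamma(\xi)\cD\psi,\chi\rangle$. The Lichnerowicz formula reads
\begin{equation}\label{Witten}
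 \dv W(\psi,\chi)=\langle\hn\psi,\hn\chi\rangle-\langle\cD\psi,\cD\chi\rangle+\tfrac14(R+6)\langle\psi,\chi\rangle .
\end{equation}
On a closed surface $\Sigma$ with intrinsic Dirac operator $\cD_\Sigma$, we have (cf.\ \cite{HMR})
\begin{equation}\label{bdry}
 W(\psi,\chi)(\nu)=\langle T\psi,\chi\rangle,\qquad T=B-\tfrac12H,\qquad B=\cD_\Sigma+\gamma(\nu).
\end{equation}
The operator $B$ is self-adjoint. As $\cD_\Sigma$ anticommutes with $\gamma(\nu)$, it satisfies $B^2=\cD_\Sigma^2+1$. Its positive and negative spectral projections are $\Pi_+$ and $\Pi_-$.

A \emph{pair} $\Psi=(\psi_1,\psi_2)$ of spinors is regarded as a section of $\operatorname{Hom}(\mathbb C^2,\mathbb S)$. Inner products of pairs are summed over both entries. With a pair we associate
\[
 V=|\Psi|^2,\qquad q=\det\Psi,\qquad X=\langle\gamma(\cdot)\Psi,\Psi\rangle,\qquad a=|\hn\Psi|,
\]
and we identify vectors with one-forms. Clearly $2|q|\le V$ and $|X|\le V$. Differentiation gives
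\begin{equation}\label{bil}
 |dq|\le a\sqrt V,\qquad |dV-X|\le2a\sqrt V,\qquad |\nabla X-Vg|\le Ca\sqrt V,
\end{equation}
and $\dv X=3V$ if $\cD\Psi=0$.
\end{notation}

Apart from interior elliptic estimates, we use the following results.
\begin{enumerate}
\item[(F1)] Every Riemannian two-sphere has a conformal diffeomorphism $(\xi_1,\xi_2,\xi_3)$ onto $S^2\subset\mathbb R^3$ with $\bar\xi_i=0$, \cite{He}.
\item[(F2)] On every Riemannian two-sphere, $\cD_\Sigma^2\ge4\pi/|\Sigma|$, \cite{Bar}.
\item[(F3)] If $0\neq f\in H^1(S^2)$ vanishes on half of the area, then $\|f\|_2\le C\|\nabla f\|_2$ and $\int\exp(cf^2/\|\nabla f\|_2^2)\le C$ for universal $c,C>0$, \cite{Tr}.
\item[(F4)] A Dirac-type operator on a compact manifold with Atiyah--Patodi--Singer boundary conditions is Fredholm. Its cokernel is the kernel of the adjoint problem, and solutions with smooth data are smooth, \cite{BB}.
\item[(F5)] Under bounded geometry, balls of a fixed radius outside a compact set have harmonic coordinates in which the metric is uniformly positive and uniformly bounded in $W^{2,4}$, \cite{An}.
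\end{enumerate}

\section{Regularity of stable CMC-spheres}\label{s:spheres}
In this section and the next, we fix a stable CMC-foliation of finite mass of a complete manifold, and assume only $R\ge-6$ on its leaves. On each leaf, the definition of $m$ and the Gauss equation give
\begin{equation}\label{Gauss}
 \tfrac14H^2=1+r^{-2}-2mr^{-3},\qquad P=\fe+3r^{-2}-6mr^{-3}-K,
\end{equation}
where $\fe=\frac12(R+6+|\mathring A|^2)\ge0$. We identify the leaf with $S^2$ by (F1) and write its metric as $r^2e^{2v}g_0$. Since $\sum_iQ(\xi_i)=8\pi-\int P\,d\mu$, the Gauss--Bonnet theorem yields the identity behind the Christodoulou--Yau inequality \cite{CY}:
\begin{equation}\label{CYid}
 \sum_iQ(\xi_i)+\int_\Sigma\fe\,d\mu=\frac{24\pi m}r .
\end{equation}
All terms on the left are non-negative, so $m\ge0$.

If $r\ge\max\{1,2\sup m\}$, then $2\le|H|\le3$ by \eqref{Gauss}. The areas are unbounded, so the area has positive derivative at some leaf in this range. There $H>0$, and this persists on all later leaves. After discarding the first leaves, we can therefore label the foliation as $\{\Sigma_r\}_{r\ge r_0}$, with $2\le H\le3$. We note that $H\to2$ and
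\begin{equation}\label{kappa}
 \kappa:=\sqrt{1+r^{-2}}-\tfrac12H=(1+o(1))\,mr^{-3}.
\end{equation}
Here $\kappa\ge0$, and $\kappa>0$ if $m>0$.

The next lemma is Bray's monotonicity formula \cite{Br} (see \cite{Am} for the hyperbolic case), with its error term retained.

\begin{lemma}[Monotonicity]\label{L:mono}
Put $\Lambda=8\pi(1-3m/r+m')$, where $m'=dm/dr$. The form $\cQ(f,f')=Q(f,f')+\Lambda\bar f\bar f'$ is non-negative on all of $H^1(\Sigma_r)$, and
\begin{equation}\label{mono}
 8\pi m'=\cQ(1)+\int_{\Sigma_r}\fe\,d\mu .
\end{equation}
In particular, $m$ is non-decreasing and has a finite limit $m_\infty$.
\end{lemma}
\begin{proof}
By the first variation of area, the lapse function has mean value $2/(Hr)$. Write it as $2u/(Hr)$ with $\bar u=1$. The variation of $H$ and \eqref{Gauss} give
\begin{equation}\label{lapse}
 \Delta u+Pu=-\tfrac12rHH'=\Lambda/|\Sigma_r| .
\end{equation}
Thus $Q(u,f)=-\Lambda\bar f$, and $\cQ(f)=Q(f-\bar fu)\ge0$ by stability. Finally $\cQ(1)=\Lambda-\int P\,d\mu$, which is \eqref{mono} by \eqref{Gauss}.
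\end{proof}

\begin{lemma}[Rigidity]\label{L:rig}
If $m(r_1)=m_\infty$, then the exterior of $\Sigma_{r_1}$ is isometric to the region $\{r\ge r_1\}$ in the Schwarzschild--anti-de Sitter manifold of mass $m_\infty$.
\end{lemma}
\begin{proof}
For $r\ge r_1$, we have $\fe=0$ and $\cQ(1)=0$. Hence $\cQ(1,\cdot)=0$, so $P=\Lambda/|\Sigma_r|$ is constant. By \eqref{Gauss} and \eqref{lapse}, the leaves are round and umbilic, with $P=2r^{-2}-6m_\infty r^{-3}$ and $(\Delta+P)(u-1)=0$. If $m_\infty>0$, this forces $u=1$, and the metric has the claimed form.

If $m_\infty=0$, then $u-1$ is a first spherical harmonic, so $\nabla^2u$ is pure trace. The evolution equation of $A$ shows that the tangential part of $\Ric$ is pure trace. The mixed part vanishes by the Codazzi equation, while $\Ric(\nu,\nu)=-2$ and $R=-6$. So the exterior is hyperbolic. Its developing map sends the leaves diffeomorphically onto geodesic spheres, which are strictly nested as $u>0$. By completeness, it is an isometry onto the complement of a ball.
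\end{proof}

As $m$ is bounded, we can fix radii $r_j\to\infty$ with $r_jm'(r_j)\to0$.

\begin{proposition}[Roundness]\label{P:round}
On the leaves $\Sigma_{r_j}$, we have
\[
 \|e^{sv}-1\|_{L^2(S^2)}=o(r_j^{-1/2})\qquad\text{for every }s\in\mathbb R .
\]
\end{proposition}

Near equality in \eqref{CYid} alone leads to the mean field equation $\Delta v+3(e^{2v}-1)\approx0$, compare \cite{Su}. Near equality in \eqref{mono} leads to $\Delta v+(e^{2v}-1)\approx0$. The idea is that a combination of the two is linear.

\begin{proof}
We suppress $j$ and put $\ve=r^{-1/2}$. Constants do not depend on $j$. Integrals without a measure, and the gradients in them, refer to $g_0$. By \eqref{CYid} and \eqref{mono},
\begin{equation}\label{small}
 \cQ(1)=o(\ve^2),\qquad\cQ(\xi_i)=O(\ve^2),\qquad\Lambda=8\pi+O(\ve^2).
\end{equation}
Let $f$ be a Lipschitz function with $|f|\le1$. Since $r^2e^{2v}K=1-\Delta_{g_0}v$, equation \eqref{Gauss} gives
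\[
 \int Pf\,d\mu=-\int\nabla f\cdot\nabla v+\int(3e^{2v}-1)f+O(\ve^2).
\]
Using $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2=2$, we get
\begin{align}
 \cQ(1,f)&=\int\nabla f\cdot\nabla v-\int(e^{2v}-1)f+O(\ve^2),\label{e1}\\
 \sum_i\cQ(\xi_i,\xi_if)&=\int\nabla f\cdot\nabla v-3\int(e^{2v}-1)f+O(\ve^2).\label{e2}
\end{align}
Both $\cQ(f)$ and $\sum_i\cQ(\xi_if)$ are at most $\int(|\nabla f|^2+2f^2)+\cQ(1,f^2)$, by Jensen's inequality for the mean values. By \eqref{e1}, they are at most
\begin{equation}\label{e3}
 \int\big(|\nabla f|^2+3f^2+\nabla(f^2)\cdot\nabla v\big)+C\ve^2 .
\end{equation}

Let $v_0$ be a median of $v$ with respect to $g_0$. For an integer $k\ge0$ and either sign, take $f=\min\{(\pm(v-v_0)-k)_+,1\}$ and put $I=\int|\nabla f|^2$. Then $\nabla f\cdot\nabla v=\pm|\nabla f|^2$, so \eqref{e3} is at most $C(I+\ve^2)$ by (F3). Subtract \eqref{e2} from three times \eqref{e1}. The Cauchy--Schwarz inequality for $\cQ$ and \eqref{small} give $I\le C\ve(I+\ve^2)^{1/2}+C\ve^2$. Hence $I\le C\ve^2$, uniformly in $k$.

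Summing over $k$, we see that $\min\{(\pm(v-v_0))_+,k\}$ has Dirichlet energy at most $Ck\ve^2$. By (F3),
\[
 \big|\{|v-v_0|\ge k\}\big|_{g_0}\le C\exp(-ck/\ve^2)\qquad\text{for }k\ge1 .
\]
Moreover, the truncation of $v-v_0$ at $\pm1$ is $O(\ve)$ in $H^1(S^2)$. Since $\int e^{2v}=4\pi$, these two facts give $v_0=O(\ve)$. They also show that every subsequence has a further subsequence along which $v/\ve\to v_\infty$ in all $L^p$ with $p<\infty$, and $(e^{sv}-1)/\ve\to sv_\infty$ in $L^2$.

For a fixed smooth $f$, the expression \eqref{e3} is bounded, as an integration by parts shows. Thus $\cQ(1,f)=o(\ve)$, and \eqref{e1} yields $(\Delta_{g_0}+2)v_\infty=0$. On the other hand, $\int\xi_ie^{2v}=0$ implies $\int\xi_iv_\infty=0$. Therefore $v_\infty=0$.
\end{proof}

\section{Almost Killing spinors on the foliated end}\label{s:spinors}
For a spinor or a pair $\Psi$, let $\cF_r(\Psi)=\int_{\Sigma_r}\langle T\Psi,\Psi\rangle\,d\mu$. If $\cD\Psi=0$, then \eqref{Witten} and \eqref{bdry} give
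\begin{equation}\label{flux}
 \cF_{r'}(\Psi)-\cF_r(\Psi)=\int_{\Omega_{r'}\setminus\Omega_r}\Big(|\hn\Psi|^2+\tfrac14(R+6)|\Psi|^2\Big)\ge0\qquad\text{for }r'\ge r .
\end{equation}
We denote the limit as $r\to\infty$ by $\cF_\infty(\Psi)$. By (F2), we have on every leaf
\begin{equation}\label{signs}
 T\ge\kappa\ \text{ on the image of }\Pi_+,\qquad T\le-2\ \text{ on the image of }\Pi_- .
\end{equation}
The first inequality lets us use a leaf as inner boundary. This is why we need no assumption on the interior of $M$.

\begin{proposition}[Existence of an almost Killing pair]\label{P:spin}
Outside a compact set, there is a smooth pair $\Psi$ with $\cD\Psi=0$ and
\[
 \cF_\infty(\Psi)\le8\pi m_\infty,\qquad
 \int\Big(a^2+(R+6)V+\frac{|q-1|^2}{1+V}\Big)<\infty .
\]
\end{proposition}
\begin{proof}
If $m_\infty=0$, the end is hyperbolic by Lemma~\ref{L:rig}. Then $\hn$ is flat, and we take a parallel pair with $q=1$. Otherwise, we increase $r_0$ such that $\kappa(r_0)>0$. Let $M_j$ be the region between $\Sigma_{r_0}$ and $\Sigma_{r_j}$. Constants do not depend on $j$.

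\smallskip\noindent\textbf{The boundary data:}
On the unit sphere, the restriction $\eta$ of a constant special unitary spinor frame of $\mathbb R^3$ satisfies $\cD_{S^2}\eta=\eta$. Its parts $\eta^\pm=\frac12(1\pm\gamma(\nu))\eta$ are pointwise orthonormal, and $\cD_{S^2}\eta^\pm=\eta^\mp$. We transfer them conformally to $\Sigma=\Sigma_{r_j}$. With $r=r_j$ and $\lambda=r+\sqrt{1+r^2}$, put
\[
 \phi=e^{-v/2}\big(\lambda^{1/2}\eta^++\lambda^{-1/2}\eta^-\big).
\]
Then $\det\phi=e^{-v}$ and $|\phi|^2=2\sqrt{1+r^2}\,e^{-v}$. By conformal covariance, $\cD_\Sigma(e^{-v/2}\eta^\pm)=r^{-1}e^{-3v/2}\eta^\mp$. Since $\sqrt{1+r^{-2}}\pm1=\lambda^{\pm1}/r$, we obtain
\[
 T\phi=\kappa\phi+\phi',\qquad
 \phi'=r^{-1}e^{-v/2}(e^{-v}-1)\big(\lambda^{-1/2}\eta^++\lambda^{1/2}\eta^-\big).
\]
In $L^2(\Sigma)$, Proposition~\ref{P:round} and $\int_{S^2}e^{2v}=4\pi$ give $\|\phi\|^2=(8\pi+o(1))r^3$ and
\begin{align*}
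 \|\phi'\|^2&\le Cr\int_{S^2}(e^{v/2}-e^{-v/2})^2\to0,\\
 (\phi',\phi)&=2r\int_{S^2}(1-e^v)=r\int_{S^2}(e^v-1)^2\to0 .
\end{align*}
With \eqref{kappa}, this proves $\|T\phi\|\to0$ and $(T\phi,\phi)\to8\pi m_\infty$.

\smallskip\noindent\textbf{The boundary value problem:}
We solve
\[
 \cD\Psi_j=0\ \text{ in }M_j,\qquad\Pi_-\Psi_j=0\ \text{ on }\Sigma_{r_0},\qquad\Pi_+(\Psi_j-\phi)=0\ \text{ on }\Sigma_{r_j}.
\]
By \eqref{flux} and \eqref{signs}, a solution of the homogeneous problem is $\hn$-parallel and vanishes on $\Sigma_{r_j}$, so it is zero. The adjoint problem is the same problem with $\gamma$ replaced by $-\gamma$, because $\gamma(\nu)B\gamma(\nu)=-(\cD_\Sigma-\gamma(\nu))$. It therefore has trivial kernel too, and $\Psi_j$ exists by (F4).

Write $\Psi_j=\phi+\chi$ on $\Sigma_{r_j}$. Then $\Pi_+\chi=0$, and \eqref{signs} gives
\begin{equation}\label{energy}
 \cF_{r_j}(\Psi_j)+\|\chi\|^2\le(T\phi,\phi)+\|T\phi\|^2=8\pi m_\infty+o(1).
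\end{equation}
Also $\cF_{r_0}(\Psi_j)\ge\kappa(r_0)\int_{\Sigma_{r_0}}|\Psi_j|^2$. By \eqref{flux}, the quantities associated with $\Psi_j$ thus satisfy
\begin{equation}\label{bounds}
 \int_{M_j}a^2+\int_{\Sigma_{r_0}}V+\int_{\Sigma_{r_j}}|\chi|^2\le C .
\end{equation}

\smallskip\noindent\textbf{The determinant on the boundary:}
Put $f=|q-1|$, so $f\le1+V$. We claim that
\[
 \frac{f^2}{1+V}\le C\Big(|\chi|^2+\frac{(e^{-v}-1)^2}{|\phi|^2}\Big)\qquad\text{on }\Sigma_{r_j}.
\]
Where $2|\chi|\le|\phi|$, this follows from $4V\ge|\phi|^2$ and $|q-e^{-v}|\le2|\phi||\chi|$. Elsewhere, the left side is at most $1+V\le1+9|\chi|^2$. Then either $|\phi|\ge1$ and $1\le4|\chi|^2$, or $|\phi|<1$ and $e^{-v}\le\frac12$. This proves the claim. By \eqref{bounds} and Proposition~\ref{P:round},
\begin{equation}\label{detb}
 \int_{\Sigma_{r_j}}\frac{f^2}{1+V}\le C+Cr\int_{S^2}(e^{v/2}-e^{3v/2})^2\le C .
\end{equation}

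\smallskip\noindent\textbf{The determinant in the interior:}
Put $F=f\sqrt V/(1+V)$. By \eqref{bil}, $\dv X=3V$, and $f\le1+V$, we have
\[
 \dv\frac{f^2X}{(1+V)^2}\ge\frac{f^2V-4af^2\sqrt V-2afV^{3/2}}{(1+V)^2}\ge F^2-6aF\ge\tfrac12F^2-18a^2 .
\]
The vector field on the left has length at most $\min\{V,f^2/(1+V)\}$. So \eqref{bounds} and \eqref{detb} give $\int_{M_j}F^2\le C$.

This bound degenerates where $V$ is small, and there we use the foliation again. On $\{V<1\}$, we have $f\ge\frac12$, hence $|dV|\le2V+a^2\le32F^2+a^2$. The unit normal field of the foliation satisfies $\dv\nu=H\ge2$. Therefore
\[
 2\int_{M_j}(1-V)_+\le\int_{\Sigma_{r_j}}(1-V)_++\int_{\{V<1\}}|dV|\le C,
\]
where \eqref{detb} bounds the boundary term. Since $f^2/(1+V)\le3F^2+3(1-V)_+$, we conclude that
\begin{equation}\label{deti}
 \int_{M_j}\frac{|q-1|^2}{1+V}\le C .
\end{equation}

\smallskip\noindent\textbf{Taking the limit:}
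By \eqref{bounds}, the $\Psi_j$ are bounded in $H^1$ on each fixed region between $\Sigma_{r_0}$ and another leaf. A subsequence thus converges smoothly on compact subsets of the open end to a solution $\Psi$ of $\cD\Psi=0$. The claims follow from \eqref{flux}, \eqref{energy}, \eqref{deti}, and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:T1}
\noindent\textbf{Overview:}
A pair of determinant one assigns to each point of $M$ a point $y\in\Hy$ and an orthonormal coframe $\theta$. For Killing spinors, $y$ is a local isometry and $dy=\Theta:=\varrho(y)\theta$. For our spinors, the bound on $dy-\Theta$ is too large by a factor $\varrho(y)^{-1}$, so we cannot use $y$ as a chart. However, $d\Theta$ has the right size. We therefore correct $\Theta$ to an exact form $dx$ by integrating from infinity, and show that $x$ is the desired chart.

\begin{proof}[Proof of Theorem~\ref{T1}]
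Let $\Psi$ be the pair of Proposition~\ref{P:spin}. Limits and $o(\cdot)$ refer to points tending to infinity. All statements are meant outside a compact set, which we enlarge finitely many times.

\smallskip\noindent\textbf{Pointwise estimates:}
We first show that
\begin{equation}\label{ptw}
 V\to\infty,\qquad a=o(\sqrt V),\qquad q-1=o(V).
\end{equation}
Let $\mathcal B_k$ be the harmonic coordinate balls of (F5) around points $z_k\to\infty$, and put $N_k=1+\|\Psi\|_{L^2(\mathcal B_k)}$. Trivialize $\mathbb S$ by orthonormalizing the coordinate frame. Since $\|a\|_{L^2(\mathcal B_k)}\to0$ and $\cD\Psi=0$, the sequence $\Psi/N_k$ is bounded in $H^1$ and in $W^{2,4}_{\rm loc}$. A subsequence converges in $L^2$ and in $C^1_{\rm loc}$ to a section which is parallel for the limit of the connections $\hn$. If $N_k\to\infty$, this section has norm one and hence no zeros. In any case, $N_k\le C(1+|\Psi(z_k)|)$ and $a(z_k)=o(N_k)$ along a subsequence. This proves $a=o(\sqrt{1+V})$.

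By \eqref{bil}, the function $(q-1)/(1+V)$ now has bounded gradient. It lies in $L^2$, so it tends to zero. As $2|q|\le V$, we get $V\ge1$, and then $\nabla X\ge\frac12g$ as a quadratic form by \eqref{bil}. Integrating this along minimizing geodesics from a fixed large leaf gives $V\ge|X|\to\infty$. This proves \eqref{ptw}.

\smallskip\noindent\textbf{Normalizing the determinant:}
In a special unitary trivialization, let $J\Psi$ be the complex conjugate of the cofactor matrix of $\Psi$. The map $J$ does not depend on the trivialization and is a parallel isometry. We have
\[
 \det(\Psi+tJ\Psi)=q+tV+t^2\bar q .
\]
By \eqref{ptw}, this equals $1$ for a smooth complex function $t$ with $|t|\le2|q-1|/V$. Differentiating the equation and using \eqref{bil}, we get $|dt|\le C(a/\sqrt V+|t|)$. So $\widetilde\Psi=\Psi+tJ\Psi$ has determinant one, and
\begin{equation}\label{tilde}
 |\widetilde\Psi-\Psi|+|\hn\widetilde\Psi|\le C\big(a+|q-1|/\sqrt V\big).
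\end{equation}
The right side is $o(\sqrt V)$ and lies in $L^2$.

\smallskip\noindent\textbf{The structure equations:}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. The map
\[
 \Phi(y)=\frac{1+y\cdot\sigma}{\sqrt{2\varrho(y)}}
\]
is a diffeomorphism from the unit ball onto the positive Hermitian matrices of determinant one, and $\Phi^2=\cV^0+\sum\cV^i\sigma_i$. The polar decomposition gives $\widetilde\Psi=U\Phi(y)$, with a smooth map $y$ to the ball and a special unitary frame $U$ of $\mathbb S$. The equations $\gamma(e_i)U=U\sigma_i$ define an orthonormal frame $e_i$. We regard its dual coframe $\theta$ as an $\mathbb R^3$-valued one-form. Put
\[
 w=\varrho(y),\qquad\Theta=w\theta,\qquad Y=y\cdot\theta,\qquad\delta=\sqrt w\,|\hn\widetilde\Psi| .
\]
Let $L^2_s$ be the space with norm $\|f\|_s^2=\int w^{-s}|f|^2$. As $|\widetilde\Psi|^2=2/w-2$, we have $wV\to2$. Hence $w\to0$, $\delta\to0$, and $\delta\in L^2_1$.

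Write $\nabla U=iU\,\alpha\cdot\sigma$ with an $\mathbb R^3$-valued one-form $\alpha$. Then $(\nabla_\xi\theta)(\xi')=2\alpha(\xi)\times\theta(\xi')$. The multiplication rule for the Pauli matrices gives
\begin{align*}
 \sqrt{2w}\,U^{-1}\hn\widetilde\Psi={}&-\tfrac12(d\log w+Y)+i\,\alpha\cdot y+i\big(\alpha-\tfrac12\theta\times y\big)\cdot\sigma\\
 &+\big(dy-\tfrac12y\,d\log w-\alpha\times y-\tfrac12\theta\big)\cdot\sigma .
\end{align*}
The four components are orthogonal over $\mathbb R$, so each is $O(\delta)$. Thus $\alpha=\frac12\theta\times y+O(\delta)$, and
\begin{gather}
 d\log w=-Y+O(\delta),\qquad dy=\Theta+O(\delta),\label{s1}\\
 (\nabla_\xi\theta)(\xi')=g(\xi,\xi')\,y-\theta(\xi)Y(\xi')+O(\delta)\label{s2}
\end{gather}
for unit vectors $\xi,\xi'$. It follows that $w^{-1}\nabla\Theta$ is symmetric up to $O(\delta)$, and we obtain
\begin{equation}\label{s3}
 d\Theta=O(w\delta),\qquad\nabla Y=(w+|y|^2)g-Y\otimes Y+O(\delta).
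\end{equation}
On $\Hy$ with the coframe $dx/\varrho$, the same computation shows that $\Phi(x)$ is $\hn$-parallel.

\smallskip\noindent\textbf{A weighted Poincar\'e lemma:}
We work on $E=\{w<w_0\}$ for a small $w_0$, and claim:
\begin{equation}\label{Poinc}
 \parbox{.8\textwidth}{\itshape If $(k,s)$ is $(1,1)$, $(1,3)$, or $(2,3)$, then every smooth closed $k$-form in $L^2_s$ is the distributional differential of a form in $L^2_s$.}
\end{equation}
We use a flow argument familiar from $L^p$-cohomology \cite{Pa}. Given $\ve>0$, choose $w_0$ so small that \eqref{s1} and \eqref{s3} give
\[
 Y(\log w)\le-1+\ve,\qquad\dv Y\ge2-\ve,\qquad\nabla Y\le(1+\ve)g\qquad\text{on }E .
\]
The flow $\varphi_t$ of $Y$ then maps $E$ into itself for $t\ge0$. For every $k$-form $\beta$, a change of variables gives
\[
 \|\varphi_t^*\beta\|_s^2\le e^{(2k-2-s+8\ve)t}\|\beta\|_s^2\qquad\text{if }k\le2,\ 0\le s\le3 .
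\]
For $\ve=\frac1{16}$, the exponent is negative in the three cases, and also with $k-1$ in place of $k$. If $\beta$ is closed, Cartan's formula shows that $-\int_0^\infty\varphi_t^*\iota_Y\beta\,dt$ is the required primitive.

\smallskip\noindent\textbf{The chart:}
By \eqref{s3}, $d\Theta\in L^2_3$. So $d\beta=d\Theta$ has solutions $\beta\in L^2_3$, and we choose the one of least norm. It satisfies $\dv(w^{-3}\beta)=0$. These two equations form an elliptic system, so $\beta$ is smooth. Since $d\log w$ is bounded, on concentric harmonic coordinate balls $\mathcal B'\Subset\mathcal B$ we have the uniform estimates
\[
 \|\beta\|_{W^{1,p}(\mathcal B')}\le C\big(\|d\Theta\|_{L^p(\mathcal B)}+\|\beta\|_{L^2(\mathcal B)}\big),\qquad p=2,4 .
\]
Summing the case $p=2$ over a cover of bounded multiplicity gives $\nabla\beta\in L^2_3$. The case $p=4$ gives $\beta=o(w)$.

The form $\Theta-\beta-dy$ is closed, lies in $L^2_1$, and tends to zero. By \eqref{Poinc}, it equals $dz$ for some $z\in L^2_1$. This $z$ is smooth and tends to zero. We define
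\[
 x=y+z,\qquad\text{so that}\qquad dx=\Theta-\beta .
\]
It remains to compare $\varrho(x)$ with $w$. By \eqref{s1}, the difference $\zeta=w-\varrho(x)$ satisfies
\[
 d\zeta=-y\cdot\Theta+x\cdot dx+O(w\delta)=z\cdot\Theta-x\cdot\beta+O(w\delta).
\]
Hence $d\zeta\in L^2_3$ and $d\zeta=o(w)$. By \eqref{Poinc}, $\zeta$ differs near infinity from a function in $L^2_3$ by a constant. The constant is zero, since $|\zeta|\le C|z|\in L^2_1$ and the end has infinite volume. Thus $\zeta/w$ and its gradient lie in $L^2_1$, and $\zeta/w\to0$ by the bound on $d\zeta$.

In particular, $x$ takes values in the unit ball and $\varrho(x)/w\to1$. The forms
\[
 \theta_0:=\frac{dx}{\varrho(x)}=\frac{\theta-\beta/w}{1-\zeta/w}
\]
satisfy $x^*b=|\theta_0|^2$, while $g=|\theta|^2$. By the above and \eqref{s2}, the difference $\theta_0-\theta$ tends to zero and lies in $L^2_1$ together with its covariant derivative. The same then holds for $x^*b-g$. As $|Dg|\le C|\nabla(x^*b)|$ and $w^{-1}$, $V$, $e^\ell$ are comparable, the estimates of the theorem follow. The one for $R+6$ is contained in Proposition~\ref{P:spin}.

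Finally, $x$ is a local diffeomorphism with $|x|\to1$. It is therefore proper over a thin shell $\{1-\ve<|x|<1\}$, hence a covering of it. The shell is simply connected and $M$ has one end, so the covering has one sheet.
\end{proof}

\section{The mass and the center of the foliation}\label{s:T2}
We keep the pair $\Psi$ and the chart $x$. The first lemma is the usual evaluation of Witten's boundary term \cite{Wa,CH}, which we repeat at our level of regularity.

\begin{lemma}[The flux is the mass]\label{L:mass}
For every $c\in\mathbb C^2$, the limit $p(|\Phi c|^2)$ exists, and $\cF_\infty(\Psi c)=4\pi\,p(|\Phi c|^2)$. Moreover, $|\Psi c|^2=|\Phi(x)c|^2+o(e^\ell)$.
\end{lemma}
\begin{proof}
Regard $h=g-b$ as a $b$-symmetric endomorphism. The $g$-orthonormal frame $(1+h)^{-1/2}\varrho\,\partial_i$ differs from $e_i$ by $O(|\theta_0-\theta|)$. Let $U_0$ be its lift close to $U$, and put $\Psi_0=U_0\Phi(x)$. Then
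\[
 |\Psi-\Psi_0|\le|\Psi-\widetilde\Psi|+Cw^{-1/2}\big(|\theta_0-\theta|+|z|+|\zeta|/w\big).
\]
So $\Psi-\Psi_0$ lies in $L^2$ and is $o(e^{\ell/2})$. This gives the last claim.

Put $\psi=\Psi c$, $\psi_0=\Psi_0c$, and $\cV=|\psi_0|^2$. Comparing the connection forms of $g$ and $b$ in the above frame, we find
\[
 \hn_j\psi_0=-\frac14\sum_lh_{jl}\gamma_l\psi_0-\frac14\sum_{k\ne l}D_kh_{jl}\,\gamma_k\gamma_l\psi_0+O\big(|h|(|h|+|Dh|)|\psi_0|\big).
\]
Hence $\hn\psi_0\in L^2$. Insert this into $W_i=-\sum_{j\neq i}\langle\gamma_i\gamma_j\hn_j\psi_0,\psi_0\rangle$ and use $\langle\gamma_j\psi_0,\psi_0\rangle=D_j\cV$. The result is
\[
 \re W(\psi_0,\psi_0)=\tfrac14\mathbb U(\cV)+O\big(e^\ell(|h|^2+|Dh|^2)\big).
\]
The error term is integrable.

The form $\mathcal G_k(\psi,\chi)=-\int W(\psi,\chi)(\nabla\omega_k)$ is Hermitian, by \eqref{bdry} and the coarea formula. Therefore
\[
 \mathcal G_k(\psi,\psi)-\mathcal G_k(\psi_0,\psi_0)=\re\mathcal G_k(\psi+\psi_0,\psi-\psi_0)\to0,
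\]
because $\hn(\psi+\psi_0)$ and $\psi-\psi_0$ lie in $L^2$. Finally, $\dv W(\psi,\psi)$ is integrable, so $\mathcal G_k(\psi,\psi)\to\cF_\infty(\psi)$.
\end{proof}

The integrability of $\dv W(\psi,\psi)$ also shows that $\cF_\infty(\psi)$ does not depend on the foliation used to compute it.

\begin{lemma}[Lower bound for the flux]\label{L:lower}
Let $\{\Sigma_r\}$ be any stable CMC-foliation of finite mass of $M$, and let $\psi=\Psi c$. Then
\[
 \cF_\infty(\psi)\ge\limsup_{r\to\infty}\ \kappa(r)\int_{\Sigma_r}|\psi|^2\,d\mu .
\]
\end{lemma}
\begin{proof}
On $\Sigma=\Sigma_r$, put $\psi_-=\Pi_-\psi$ and $N^2=-(T\psi_-,\psi_-)$. Then $N^2\ge(|B|\psi_-,\psi_-)\ge\|\psi_-\|^2$. By \eqref{signs},
\[
 \cF_r(\psi)\ge\kappa\|\psi\|^2-(1+\kappa)N^2 .
\]
It thus suffices to prove $N\to0$.

The leaves satisfy $|A|\le C$. Otherwise, rescale a sequence of them at a maximum point of $|A|$ such that this maximum becomes one. By (F5) and the Schauder estimates for the mean curvature equation, neighborhoods of these points subconverge in $C^2$ to a minimal surface in $\mathbb R^3$ with $|\mathring A|=1$ at one point. This contradicts the scale-invariant estimate $\int|\mathring A|^2d\mu\le48\pi m/r$ from \eqref{CYid}. Next, the area of a leaf inside any unit ball is uniformly bounded. This follows from the divergence theorem for a cut-off function times $\nu$, as $|\dv\nu|\le3$.

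Consequently, there is a fixed $t_0>0$ for which the inward normal exponential map $\Sigma\times[0,t_0]\to M$ is a local diffeomorphism of uniformly bounded multiplicity. The pulled-back metric is uniformly equivalent to the product metric. We identify spinors along the normal geodesics by parallel transport. Since the curvature and $A$ are bounded, $\hn$ differs from the product connection by a bounded term.

Put $\chi=(1-t/t_0)e^{-t|B|}\psi_-$ on this collar. As $K$ is bounded, the Lichnerowicz formula on $\Sigma$ gives $\|\varphi\|_{H^1(\Sigma)}\le C\|B\varphi\|$ for all $\varphi$. Hence
\[
 \|\chi\|_{H^1}^2\le C\int_0^\infty\big\||B|e^{-t|B|}\psi_-\big\|^2dt\le CN^2 .
\]
We integrate \eqref{Witten} over the collar and use that $R$ is bounded:
\[
 N^2=-(T\psi,\psi_-)\le CN\Big(\int_{\{\operatorname{dist}(\cdot,\Sigma)\le t_0\}}|\hn\psi|^2+(R+6)|\psi|^2\Big)^{1/2}.
\]
The integral tends to zero as $r\to\infty$.
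\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Monotonicity and rigidity are Lemmas~\ref{L:mono} and~\ref{L:rig}. The mass vector exists by Lemma~\ref{L:mass}, since the functions $|\Phi c|^2$ have the same span as $\cV^0,\dots,\cV^3$.

For $o\in\Hy$, put $\cV_o=\cosh\operatorname{dist}_b(o,\cdot)$. There is $G\in SL_2(\mathbb C)$ with $|\Phi G|^2=2\cV_o$, and $G=1$ for the origin. By Lemma~\ref{L:mass},
\[
 \cF_\infty(\Psi G)=8\pi\,p(\cV_o),\qquad|\Psi G|^2=(2+o(1))\cV_o .
\]
In particular, Proposition~\ref{P:spin} gives
\begin{equation}\label{upper}
 p(\cV^0)\le m_\infty .
\end{equation}

Now let $\{\Sigma_r\}$ be any stable CMC-foliation of finite mass, and let $\widetilde m_\infty$ be the limit of its Hawking masses. We extend $\cV_o$ continuously to $M$ and put $B_r^o=\{\cV_o\le\sqrt{1+r^2}\}$. As $\frac d{dr}|\Omega_r|=8\pi r/H$ and $H\to2$, both $\Omega_r$ and $B^o_r$ have volume $(2\pi+o(1))r^2$. Also $\int_{B^o_r}\cV_o=(\frac{4\pi}3+o(1))r^3$. Therefore
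\[
 \int_{\Omega_r}\cV_o=\Big(\frac{4\pi}3+o(1)\Big)r^3+I_r,\qquad
 I_r:=\int_{\Omega_r\triangle B^o_r}\big|\cV_o-\sqrt{1+r^2}\big| .
\]
The relations $|X|\le V$ and $\dv X=3V$ for the pair $\Psi G$ give
\[
 \int_{\Sigma_r}|\Psi G|^2\ge\int_{\Sigma_r}X(\nu)=(6+o(1))\int_{\Omega_r}\cV_o .
\]
The estimate in the proof of Lemma~\ref{L:lower} applies to both entries of $\Psi G$. With \eqref{kappa}, we conclude
\begin{equation}\label{lower}
 p(\cV_o)\ge\widetilde m_\infty+\frac3{4\pi}\limsup_{r\to\infty}\frac{\widetilde m_\infty I_r}{r^3}\qquad\text{for all }o\in\Hy .
\end{equation}

Apply \eqref{lower} to the original foliation. By \eqref{upper}, the function $o\mapsto p(\cV_o)$ attains its minimum $m_\infty$ at the origin. Its derivative there vanishes, which means $p(\cV^i)=0$. This is (a).

For any other foliation, \eqref{lower} now gives $\widetilde m_\infty\le m_\infty$. Exchanging the roles of the two foliations gives equality. If $m_\infty>0$, then \eqref{lower} at the origin shows $I_r=o(r^3)$ for either foliation. The set where $|\cV^0-\sqrt{1+r^2}|\le\ve r$ has volume at most $C\ve r^2$. Hence $|\Omega_r\triangle B_r|\le C\ve r^2+I_r/(\ve r)$ for every $\ve\in(0,1)$. This proves (b) and (c).
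\end{proof}

\appendix
\section{Twisting the spheres}
The example is quasi-spherical in the sense of Bartnik \cite{Ba}. Its leaves are round, but are sheared against each other.

\begin{proof}[Proof of Proposition~\ref{P:ex}]
Let $Z$ be a divergence-free vector field on $S^2$ which is not Killing, and let $\varphi_\vartheta$ be its flow. Normalize the trace-free endomorphism $S=\frac12g_0^{-1}\mathcal L_Zg_0$ by $\max|S|=1$. Choose a smooth function $f$ on $\mathbb R$ which vanishes on $(-\infty,1]$, satisfies $|f|\le1$ and $\int f^2\le1$, and equals
\[
 f(t)=t^{-1}+e^{-t}\sin(e^{5t/2})\qquad\text{for large }t .
\]
For $r\ge2$, define $m(r)=1+\int_0^{\log r}f^2$. Define $s$ and $\vartheta$ by
\[
 \dot r=\sqrt{1+r^2-2m/r},\qquad\dot\vartheta=2r^{-3/2}f(\log r),
\]
where a dot denotes $d/ds$. Then $re^{-s}$ has a positive limit. We put $g=ds^2+r^2\varphi_\vartheta^*g_0$.

The leaves have constant mean curvature $2\dot r/r$, constant lapse, and Hawking mass $m\in[1,2]$. Moreover $K=r^{-2}$ and $\mathring A=\dot\vartheta\,\varphi_\vartheta^*S$. The identities \eqref{Gauss} and \eqref{lapse}, together with $m'=f^2/r$, give
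\[
 P=2r^{-2}-(6m-2f^2)r^{-3}<2r^{-2},\qquad R+6=4f^2r^{-3}-|\mathring A|^2\ge0 .
\]
So the leaves form a stable CMC-foliation of finite mass.

The trace-free tangential part of $\Ric$ is
\[
 -\partial_s\mathring A-H\mathring A=-r^{-2}\partial_s(r^2\dot\vartheta)\,\varphi_\vartheta^*S+O(r^{-3}).
\]
By the Gauss and Codazzi equations, the other parts of $\Ric+2g$ are $O(r^{-5/2})$. Since $\ddot\vartheta=5\cos(r^{5/2})+o(1)$, the curvature is bounded, but $|\Ric+2g|$ does not tend to zero. The leaves are round and $A$ is bounded, so unit balls have volume bounded from below. Hence $g$ has bounded geometry.

Fix $0\le\eta\in C_c^\infty(0,1)$ with $\eta\not\equiv0$, and put $\Xi_k=\eta(s-k)\,\varphi_\vartheta^*S$. These tensors are uniformly bounded in $C^1$, and
\[
 \int\langle\Ric+2g,\Xi_k\rangle=\|S\|_{L^2}^2\int\dot\eta(s-k)\,r^2\dot\vartheta\,ds+o(1)=-(c+o(1))\frac{e^{k/2}}k
\]
for some $c>0$.

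Suppose there were a chart as in the proposition with $\tau>\frac12$. Then $\ell=(1+o(1))s$. The tensor $\Ric+2g$ is the sum of contractions of $\nabla\Gamma$, where $\Gamma=\nabla-D=O(|Dg|)$, and of terms $O(|g-b|+|Dg|^2)$. The support of $\Xi_k$ has volume $O(e^{2k})$. An integration by parts and the Cauchy--Schwarz inequality thus bound the above integral by $C+Ce^{(1-\tau+o(1))k}$. This is a contradiction.
\end{proof}

\end{document}
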